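\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\smin}{\sigma_{\min}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\avg}{avg}

\title{An elementary derivation of the limit spectral distribution\\ of random matrix polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barbarino and Noferini found the almost sure limit of the empirical spectral distribution of $n\times n$ random matrix polynomials of degree $k$ in two regimes: (1) $n\to\infty$ with $k$ fixed, for centred entries of finite variance, and (2) $k\to\infty$ with $n$ polynomially bounded in $k$, for entries that also have bounded densities. We give a short proof of both theorems that assumes no result from random matrix theory. Subharmonicity and the identity $\E|\det A|^2=n!$ reduce them to a lower bound on the determinant of one matrix with i.i.d.\ entries, and we prove this bound directly. In the second regime the argument needs no restriction on $n$, which confirms a conjecture of Barbarino and Noferini.
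\end{abstract}

\section{Introduction}\label{sec:intro}

The roots of a random polynomial of high degree, the eigenvalues of a large random matrix and those of a large random pencil obey deterministic laws. For i.i.d.\ coefficients, under mild assumptions and with suitable scaling, they spread uniformly over a circle \cite{KZ14}, a disk \cite{TVK10} and the Riemann sphere \cite{Bo11}, respectively. Matrix polynomials are a common generalization of these three objects, and their universal limit laws were found by Barbarino and Noferini \cite{BN}. Our purpose is to give a simpler proof of those laws.

To describe the model, let $X_0,\dots,X_k$, with $k\ge1$, be complex random variables such that $\E X_j=0$ and $\E|X_j|^2=1$. Let $C_0,\dots,C_k$ be independent $n\times n$ matrices, the entries of $C_j$ being i.i.d.\ copies of $X_j$. Given complex constants $\alpha_0,\dots,\alpha_k$ with $\alpha_k\neq0$, put
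\begin{equation}\label{eq:model}
P(z)=\sum_{j=0}^k\alpha_jC_jz^j,\qquad S(z)=\sum_{j=0}^k|\alpha_j|^2|z|^{2j},\qquad h(z)=\frac1{2k}\ln\frac{S(z)}{|\alpha_k|^2}.
\end{equation}
When $C_k$ is invertible, $\det P(z)$ has $nk$ roots $\lambda_i$, counted with multiplicity. They are the eigenvalues of $P$, and $\mu_P=\frac1{nk}\sum_i\delta_{\lambda_i}$ is its empirical spectral distribution (ESD).

The proof in \cite{BN} follows Girko's method. For fixed degree, it passes to the singular values of $P(z)$ and invokes the Marchenko--Pastur law and the uniform integrability of the logarithm. The latter rests on the least singular value theorem of Tao and Vu \cite{TV08}, and hence on inverse Littlewood--Offord theory. For growing degree, it imports bounds on the least singular value and on the density of a sum. In both regimes, large eigenvalues are controlled separately through singular value inequalities for the companion pencil.

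We know of no other proof of these theorems, but two recent papers are close in spirit. Shah and Zeng \cite{SZ26} treat monic matrix polynomials with correlated coefficients, using the companion matrix and the singular value estimates behind the elliptic law. Han and Song \cite{HS26} prove circular laws for variance profiles by comparing a determinant with its second moment, as we do, under a condition on the entries that excludes atoms.

The two results to be proved are the following. In both, the polynomials of the sequence may be coupled in any way, and convergence of measures means weak convergence.

\begin{theorem}\label{thm:n}
Fix $k$, the constants $\alpha_j$ and the laws of the $X_j$, and let $p$ be the least index with $\alpha_p\ne0$. Almost surely, $C_k$ is invertible for all large $n$, and $\mu_P$ converges as $n\to\infty$ to the probability measure
\[
\frac pk\,\delta_0+f(z)\dd z,\qquad f(z)=\frac1{4k\pi}\Delta\ln\Bigg(\sum_{j=p}^k|\alpha_j|^2|z|^{2j-2p}\Bigg).
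\]
\end{theorem}

\begin{theorem}\label{thm:k}
Let the size $n=n(k)\ge1$, the constants $\alpha_j$ and the laws of the $X_j$ depend on $k$ in any way, and write $h_k$ for the function $h$ in \eqref{eq:model}. Assume that
\begin{itemize}
\item every $X_j$ has a density, on $\C$ or on $\R$, bounded by a constant $M$ independent of $j$ and $k$;
\item $h_k\to U$, either almost everywhere with $U\in L^1_{loc}(\C)$ or in the sense of distributions;
\item $\Delta U=2\pi\mu$ for a probability measure $\mu$.
\end{itemize}
Then, almost surely, $C_k$ is invertible for every $k$, and $\mu_P\to\mu$ as $k\to\infty$.
\end{theorem}

Theorem \ref{thm:n} is \cite[Theorem 1.1]{BN}. The second summand of the limit is written there as $\frac{k-p}{k}$ times a probability measure. The density of that measure should read $\frac{k}{k-p}f$ when $0<p<k$, because $f$ has mass $\frac{k-p}k$. Theorem \ref{thm:k} is \cite[Theorem 1.2]{BN} without the hypothesis that $n$ grows at most polynomially in $k$. The possibility of removing it is conjectured in \cite[Section 4]{BN}.

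Our proof works with $\det P(z)$ throughout. Its second moment is explicit and gives an upper bound. By subharmonicity, a matching lower bound at countably many points then determines the limit. That lower bound comes from writing the determinant as a product of distances. No linearization, limit law for singular values or estimate of large eigenvalues is needed. For Theorem \ref{thm:n}, the last few distances require a crude bound on the least singular value. It could be quoted from \cite{TV08}, but we prove it, by a recursion that halves the probability in question each time one row is replaced by a sparser one.

Several of these ideas have a history. The second moment identity goes back to Tur\'an \cite{Tu55}, and Tao and Vu \cite{TV06} combined it with a product of distances for sign matrices. Locating zeros from an upper bound and pointwise lower bounds is familiar for scalar polynomials; see Bloom and Dauvergne \cite{BD19}. The first part of Lemma \ref{lem:dist} is a quantitative form of an observation of Odlyzko \cite{Od88}. Comparing a row with a sparser one is the idea of Kahn, Koml\'os and Szemer\'edi \cite{KKS95}, based on the Fourier method of Hal\'asz \cite{Ha77}; see also \cite{Ke69,TV06,TV08}. The averaging over rows in the recursion is the invertibility-via-distance argument of Rudelson and Vershynin \cite{RV08}. Our contribution is to put these devices in a form that makes the whole proof short.

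Section \ref{sec:background} contains the reduction to determinants and the estimates on distances. Theorems \ref{thm:n} and \ref{thm:k} are proved in Sections \ref{sec:n} and \ref{sec:k}, and Section \ref{sec:further} mentions what remains open. The least singular value bound is proved in the appendix.

\section{Mathematical background}\label{sec:background}

We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm and $\smin$ for the least singular value. The mean value of a function over a disk $D$ is denoted by $\avg_D$.

\subsection{From eigenvalues to determinants}

For $z\neq0$, the matrix $A(z)=P(z)/\sqrt{S(z)}$ has i.i.d.\ entries of mean zero and variance one. The $n!$ terms in the expansion of its determinant are therefore orthonormal random variables. Hence
\begin{equation}\label{eq:g}
g(z):=\frac1{2nk}\ln\frac{|\det A(z)|^2}{n!}\qquad\text{satisfies}\qquad \E\, e^{2nk\,g(z)}=1 .
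\end{equation}
If $C_k$ is invertible, then $g+h$ equals $\frac1{nk}\sum_i\ln|z-\lambda_i|$ up to an additive constant. Thus $g+h$ is subharmonic and $\Delta(g+h)=2\pi\mu_P$. Also, $S(z)\le S(w)\le|w/z|^{2k}S(z)$ when $0<|z|\le|w|$, so that
\begin{equation}\label{eq:lip}
|h(z)-h(w)|\le\big|\ln|z|-\ln|w|\big|\qquad(z,w\ne0).
\end{equation}
Let $\mathcal T$ be the set of smooth compactly supported functions on $\C$ that are constant near $0$. For $\vf\in\mathcal T$, the support of $\Delta\vf$ is a compact subset of $\C\setminus\{0\}$.

\begin{proposition}\label{prop:criterion}
Consider a sequence of polynomials \eqref{eq:model}, indexed by $N\to\infty$, with $nk\ge N$. Let $\mu$ be a probability measure, and suppose that
\begin{enumerate}
\item almost surely, $C_k$ is invertible for all large $N$;
\item for each $z\ne0$, almost surely $\liminf_N g(z)\ge0$;
\item $\int h\,\Delta\vf\dd z\to2\pi\int\vf\dd\mu$ for each $\vf\in\mathcal T$.
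\end{enumerate}
Then $\mu_P\to\mu$ almost surely.
\end{proposition}

\begin{proof}
Let $D$ be a disk of centre $a\ne0$ and radius $r\le|a|/2$. By \eqref{eq:g}, Markov's inequality and the Borel--Cantelli lemma, almost surely $\avg_De^{2nkg}\le N^2$ for all large $N$. Jensen's inequality then bounds the positive part of $g$:
\[
\avg_D g^+\le\frac1{2nk}\avg_D\ln\big(1+e^{2nkg}\big)\le\frac{\ln(1+N^2)}{2N}\longrightarrow0 .
\]
The sub-mean value inequality for $g+h$ and \eqref{eq:lip} give $\avg_Dg\ge g(a)-2r/|a|$. Since $|g|=2g^+-g$, assumption 2 yields
\[
\limsup_N\ \avg_D|g|\le 2r/|a| .
\]
Almost surely this holds for all such disks with rational centre and radius at once. For small rational $r$, a compact set $\Gamma\subset\C\setminus\{0\}$ is covered by $O(r^{-2})$ of them, with centres bounded away from $0$. So $\limsup_N\int_\Gamma|g|\dd z=O(r)$, and letting $r\to0$ shows that $\int_\Gamma|g|\dd z\to0$. Consequently, for all $\vf\in\mathcal T$,
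\[
\int\vf\dd\mu_P=\frac1{2\pi}\int(g+h)\Delta\vf\dd z\longrightarrow\int\vf\dd\mu .
\]
Every continuous compactly supported function is a uniform limit of elements of $\mathcal T$. As $\mu_P$ and $\mu$ are probability measures, the convergence is weak.
\end{proof}

\subsection{Distance from a subspace}

For an $n\times n$ matrix $A$, let $d_m$ be the distance from row $m$ to the span of rows $m+1,\dots,n$. This span has codimension at least $m$, and the base-times-height formula reads
\begin{equation}\label{eq:product}
\frac{|\det A|^2}{n!}=\prod_{m=1}^nT_m,\qquad T_m:=\frac{d_m^2}{m}.
\end{equation}
The next lemma controls each factor, conditionally on the rows below it.

\begin{lemma}\label{lem:dist}
Let $x\in\C^n$ have i.i.d.\ coordinates distributed as $\xi$. Let $W$ be a fixed subspace of codimension at least $m\ge1$, and put $d=\dist(x,W)$.
\begin{enumerate}
\item If $\xi$ is not almost surely constant, then $\Prob(d^2\le cm^2/n)\le e^{-cm}$ for some $c=c(\xi)>0$.
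\item If $\E|\xi-a|^{-1/2}\le\Lambda$ for all $a\in\C$, then $\E(d^2/m)^{-1/4}\le\Lambda\,(en/m)^{1/4}$.
\item If $\E\xi=0$, $\E|\xi|^2=1$ and $0<\eta<1$, then $\Prob(d^2\le(1-\eta)m)\le\kappa/m$ for some $\kappa=\kappa(\xi,\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an $m$-dimensional subspace $V_m\subseteq W^\perp$, and proceed as follows for $l=m,\dots,1$. The orthogonal projection onto $V_l$ has trace $l$, so its diagonal entry in some position $i_l$ is at least $l/n$. Let $u_l$ be its $i_l$-th column, normalized to unit length, so that $u_l(i_l)\ge\sqrt{l/n}$. Let $V_{l-1}$ be the orthogonal complement of $u_l$ in $V_l$. It consists of the vectors of $V_l$ that vanish at $i_l$.

The vectors $u_l$ are orthonormal, and $u_l$ vanishes at $i_{l+1},\dots,i_m$. Hence the indices $i_l$ are distinct, and $\rho_l:=u_l^*x/u_l(i_l)$ equals $x_{i_l}$ minus a function of the coordinates other than $x_{i_l},\dots,x_{i_m}$. Bessel's inequality, and integration over $x_{i_m},\dots,x_{i_1}$ in this order, give
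\begin{equation}\label{eq:pivot}
d^2\ge\sum_{l=1}^m\frac ln|\rho_l|^2,\qquad \E\prod_{l=1}^m\psi_l(\rho_l)\le\prod_{l=1}^m\sup_{a\in\C}\E\,\psi_l(\xi-a)
\end{equation}
for all measurable functions $\psi_l\ge0$.

1. Let $\xi'$ be an independent copy of $\xi$, and define $c>0$ by $\E e^{-|\xi-\xi'|^2/2}=e^{-12c}$. Since $|\xi-a|^2+|\xi'-a|^2\ge|\xi-\xi'|^2/2$, we have $\E e^{-|\xi-a|^2}\le e^{-6c}$ for every $a$. Keeping the terms with $l\ge m/2$ in \eqref{eq:pivot}, we get $\E e^{-2nd^2/m}\le e^{-3cm}$. Now apply Markov's inequality.

2. The inequality of arithmetic and geometric means and $m!\ge(m/e)^m$ give $d^2/m\ge\frac m{en}\prod_l|\rho_l|^{2/m}$. The claim follows from \eqref{eq:pivot}, because $\E|\xi-a|^{-1/(2m)}\le\Lambda^{1/m}$ by Jensen's inequality.

3. Let $\Pi$ be the orthogonal projection onto $V_m$, so that $\sum_i\Pi_{ii}=\sum_{i,j}|\Pi_{ij}|^2=m$. Choose $b$ with $\E\min(|\xi|^2,b)\ge1-\eta/2$. Then
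\[
d^2\ge x^*\Pi x\ge\sum_i\Pi_{ii}\min(|x_i|^2,b)+\sum_{i<j}2\operatorname{Re}(\Pi_{ij}\overline{x_i}x_j).
\]
The first sum has mean at least $(1-\eta/2)m$ and variance at most $b^2m$. The terms of the second are centred and uncorrelated, so its variance is at most $2m$. Chebyshev's inequality concludes the proof.
\end{proof}

For small $m$ and laws with atoms, Lemma \ref{lem:dist} does not give summable probabilities. The following weak form of \cite[Theorem 2.1]{TV08} covers this range. It is proved in Appendix \ref{sec:app}.

\begin{proposition}\label{prop:smin}
Let $A$ be an $n\times n$ matrix whose entries are i.i.d.\ copies of a fixed random variable $\xi$ with mean zero and variance one. Then $\Prob\big(\smin(A)\le e^{-n^{1/4}}\big)=O(n^{-2})$.
\end{proposition}

\section{Proof of Theorem \ref{thm:n}: the ESD at fixed degree, in the limit $n\to\infty$}\label{sec:n}

\begin{proof}[Proof of Theorem \ref{thm:n}]
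We check the assumptions of Proposition \ref{prop:criterion} with $N=n$. Let $A$ be as in Proposition \ref{prop:smin}. We claim that, for every $\ve>0$,
\begin{equation}\label{eq:lower}
\Prob\big(|\det A|^2\le e^{-3\ve n}\,n!\big)=O(n^{-2}).
\end{equation}
Split the product \eqref{eq:product} at $r=\lfloor n^{2/3}\rfloor$. Choose $\eta$ with $(1-\eta)^{-1}=e^{\ve/2}$, take $c$ and $\kappa$ from Lemma \ref{lem:dist}, and let $E_m$ be the event $T_m>cm/n$. For $m>r$ and large $n$, item 3 of the lemma gives
\[
\E\big[T_m^{-1}\mathbf 1_{E_m}\,\big|\,\text{rows }m+1,\dots,n\big]\le\frac1{1-\eta}+\frac n{cm}\cdot\frac\kappa m\le e^{\ve}.
\]
Integrating one row at a time, we obtain $\E\prod_{m>r}T_m^{-1}\mathbf 1_{E_m}\le e^{\ve n}$. By Markov's inequality and item 1,
\[
\Prob\Big(\prod_{m>r}T_m\le e^{-2\ve n}\Big)\le e^{-\ve n}+\sum_{m>r}e^{-cm}=O(n^{-2}).
\]
For the other factors, $d_m\ge\smin(A)$, because $d_m$ is the norm of a combination of the rows with one coefficient equal to $1$. So Proposition \ref{prop:smin} shows that, with probability $1-O(n^{-2})$,
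\[
\prod_{m\le r}T_m\ge\big(e^{-2n^{1/4}}/n\big)^r=e^{-o(n)} .
\]
This proves \eqref{eq:lower}.

The law of the entries of $C_k$ does not depend on $n$, and neither does that of the entries of $A(z)$ for fixed $z\neq0$. Thus \eqref{eq:lower} and the Borel--Cantelli lemma give assumptions 1 and 2.

The function $h$ is also independent of $n$, and \eqref{eq:model} gives $\frac1{2\pi}\Delta h=\frac pk\delta_0+f\dd z$. This is a positive measure, since $h$ is a convex nondecreasing function of $\ln|z|$. By Green's formula, its mass in the disk $|z|<t$ is
\[
t\,h'(t)=\frac{\sum_jj|\alpha_j|^2t^{2j}}{k\,S(t)},
\]
which tends to $1$ as $t\to\infty$. Hence assumption 3 holds with the stated probability measure.
\end{proof}

For instance, the elliptic weights $|\alpha_j|^2=\binom kj$ give $S(z)=(1+|z|^2)^k$. The limit then has the spherical density $\pi^{-1}(1+|z|^2)^{-2}$ in every degree.

\section{Proof of Theorem \ref{thm:k}: the ESD at arbitrary size, in the limit $k\to\infty$}\label{sec:k}

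\begin{proof}[Proof of Theorem \ref{thm:k}]
We apply Proposition \ref{prop:criterion} with $N=k$. Separating the cases $|X_j-a|\le1$ and $|X_j-a|>1$, the bound on the densities gives
\begin{equation}\label{eq:negmoment}
\E|X_j-a|^{-1/2}\le1+5M\qquad(a\in\C).
\end{equation}
Let $A$ be either $C_k$ or $A(z)$ with $z\ne0$. Each entry of $A$ is distributed as $\sum_jb_jX_j$, with independent $X_j$ and $\sum_j|b_j|^2=1$. Some $|b_j|^2$ is at least $1/(k+1)$. Conditioning on the other summands, we see that item 2 of Lemma \ref{lem:dist} applies with $\Lambda=(1+5M)(k+1)^{1/4}$. Integrating \eqref{eq:product} one row at a time yields
\[
\E\bigg(\frac{|\det A|^2}{n!}\bigg)^{-1/4}\le\Lambda^n\bigg(\frac{e^nn^n}{n!}\bigg)^{1/4}\le(\sqrt e\,\Lambda)^n .
\]
In particular $C_k$ is almost surely invertible, which is assumption 1. For $\ve>0$, Markov's inequality gives
\[
\Prob\big(g(z)\le-\ve\big)\le\big(\sqrt e\,\Lambda\,e^{-\ve k/2}\big)^n .
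\]
The base tends to zero exponentially fast in $k$. So these probabilities are summable for every choice of $n(k)\geq 1$, and assumption 2 follows.

Assumption 3 is immediate if $h_k\to U$ in the sense of distributions. If $h_k\to U$ almost everywhere, then $h_k(z_0)$ is bounded for some $z_0\ne0$. By \eqref{eq:lip}, the $h_k$ are then uniformly bounded on the support of $\Delta\vf$, and dominated convergence applies.
\end{proof}

The limits computed in \cite[Section 4]{BN} therefore hold for all sizes $n(k)$. In particular, the ESD becomes uniform
\begin{itemize}
\item on the unit circle for \textbf{Kac polynomials}, $|\alpha_j|=1$;
\item on the Riemann sphere for \textbf{elliptic polynomials}, $|\alpha_j|^2=\binom kj$;
\item on the unit disk for \textbf{Weyl polynomials}, $|\alpha_j|^2=k^j/j!$.
\end{itemize}

\section{Further work}\label{sec:further}

The densities in Theorem \ref{thm:k} are used only through \eqref{eq:negmoment}, so any uniform bound on that negative moment would serve as well. Discrete coefficients with growing degree are not covered. For bounded $n$, the leading coefficient may then be singular with probability bounded away from zero. For growing $n$, one would need \eqref{eq:lower}, or a substitute, uniformly over the laws of the entries of $A(z)$, which change with $k$.

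\begin{thebibliography}{99}

\bibitem{BN} G.~Barbarino and V.~Noferini. The limit empirical spectral distribution of complex matrix polynomials. \emph{Random Matrices Theory Appl.}, doi:10.1142/S201032632250023X. arXiv:2102.02058.

\bibitem{BD19} T.~Bloom and D.~Dauvergne. Asymptotic zero distribution of random orthogonal polynomials. \emph{Ann. Probab.}, 47:3202--3230, 2019.

\bibitem{Bo11} C.~Bordenave. On the spectrum of sum and product of non-Hermitian random matrices. \emph{Electron. Commun. Probab.}, 16:104--113, 2011.

\bibitem{Ha77} G.~Hal\'asz. Estimates for the concentration function of combinatorial number theory and probability. \emph{Period. Math. Hungar.}, 8:197--211, 1977.

\bibitem{HS26} Y.~Han and Z.~Song. A new second-moment method for spectral measures of inhomogeneous non-Hermitian random matrices. arXiv:2611.25547, 2026.

\bibitem{KZ14} Z.~Kabluchko and D.~Zaporozhets. Asymptotic distribution of complex zeros of random analytic functions. \emph{Ann. Probab.}, 42:1374--1395, 2014.

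\bibitem{KKS95} J.~Kahn, J.~Koml\'os and E.~Szemer\'edi. On the probability that a random $\pm1$-matrix is singular. \emph{J. Amer. Math. Soc.}, 8:223--240, 1995.

\bibitem{Ke69} H.~Kesten. A sharper form of the Doeblin--L\'evy--Kolmogorov--Rogozin inequality for concentration functions. \emph{Math. Scand.}, 25:133--144, 1969.

\bibitem{Od88} A.~M.~Odlyzko. On subspaces spanned by random selections of $\pm1$ vectors. \emph{J. Combin. Theory Ser. A}, 47:124--133, 1988.

\bibitem{RV08} M.~Rudelson and R.~Vershynin. The Littlewood--Offord problem and invertibility of random matrices. \emph{Adv. Math.}, 218:600--633, 2008.

\bibitem{SZ26} R.~Shah and E.~Zeng. Spectra of random polynomial matrices: the petaloid law. arXiv:2609.40232, 2026.

\bibitem{TV06} T.~Tao and V.~Vu. On random $\pm1$ matrices: singularity and determinant. \emph{Random Structures Algorithms}, 28:1--23, 2006.

\bibitem{TV08} T.~Tao and V.~Vu. Random matrices: the circular law. \emph{Commun. Contemp. Math.}, 10:261--307, 2008.

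\bibitem{TVK10} T.~Tao and V.~Vu, with an appendix by M.~Krishnapur. Random matrices: universality of ESDs and the circular law. \emph{Ann. Probab.}, 38:2023--2065, 2010.

\bibitem{Tu55} P.~Tur\'an. On a problem in the theory of determinants. \emph{Acta Math. Sinica}, 5:411--423, 1955.

\end{thebibliography}

\appendix

\section{Appendix: The least singular value}\label{sec:app}

Here we prove Proposition \ref{prop:smin}. Throughout, $\xi$ has mean zero and variance one, and $x\cdot v=\sum_ix_iv_i$. The first lemma compares a random row with a sparser one.

\begin{lemma}\label{lem:swap}
For every $0<\beta<1$ there is a nonconstant random variable $\zeta$ with $\E|\zeta|^2\le1$ such that the following holds for all large $n$. Let $x,y\in\C^n$ have i.i.d.\ coordinates distributed as $\xi$ and $\zeta$, respectively. If $\delta>0$ and $v\in\C^n$ has at least $\beta n$ coordinates of modulus at least $\delta$, then
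\[
\Prob(|x\cdot v|\le\delta)\le\frac\beta2\,\Prob(|y\cdot v|\le n\delta)+e^{-n}.
\]
\end{lemma}

\begin{proof}
By scaling, take $\delta=1$. Let $\tilde\xi$ be the difference of two independent copies of $\xi$. Put $b=\beta(1-\E e^{-|\tilde\xi|^2})>0$, define $R>0$ by $e^{-R^2}=b/2$, and fix an integer $J\ge20e^{5+R^2}/\beta$. Let $\zeta$ be a copy of $\tilde\xi$ with probability $J^{-2}$, and $0$ otherwise.

With $\chi(w)=e^{2\mathrm i\operatorname{Re}w}$, the Fourier transform of the Gaussian reads
\begin{equation}\label{eq:gauss}
\frac1\pi\int_\C\chi(tw)\,e^{-|t|^2/\lambda}\dd t=\lambda e^{-\lambda|w|^2}\qquad(\lambda>0).
\end{equation}
Define a continuous even function $F\ge0$ on $\C$ by
\[
F(t)^2=\sum_i\big(1-\E\chi(tv_i\tilde\xi)\big)=\frac12\sum_i\E\big|1-\chi(tv_i\tilde\xi)\big|^2 .
\]
Minkowski's inequality shows that $F(t+t')\le F(t)+F(t')$. Since $\E\chi(tv_i\tilde\xi)=|\E\chi(tv_i\xi)|^2$ lies in $[0,1]$, we have $F^2\le n$ and
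\begin{equation}\label{eq:char}
|\E\chi(t\,x\cdot v)|\le e^{-F(t)^2/2},\qquad \E\chi(t\,y\cdot v)\ge e^{-2F(t)^2/J^2}.
\end{equation}
Here we used $1-u\le e^{-u}$, and $1-u\ge e^{-2u}$ for $0\le u\le1/2$.

By \eqref{eq:gauss}, $\frac1\pi\int F(t)^2e^{-|t|^2}\dd t=\sum_i(1-\E e^{-|v_i\tilde\xi|^2})\ge bn$. The region $|t|>R$ contributes at most $bn/2$, so $F^2\ge bn/2$ somewhere in the disk $|t|\le R$. As $F(0)=0$, for $n\ge2J^2/b$ this disk contains points $t_1,\dots,t_J$ with $F(t_j)=j$.

By \eqref{eq:gauss} and \eqref{eq:char},
\[
\Prob(|x\cdot v|\le1)\le e\,\E e^{-|x\cdot v|^2}\le\frac e\pi\int e^{-F(t)^2/2-|t|^2}\dd t .
\]
Replace $t$ by $t-t_j$ in the integral, use $F(t-t_j)\ge|F(t)-j|$ and $|t-t_j|^2\ge|t|^2/2-R^2$, and average over $j$. This gives
\[
\Prob(|x\cdot v|\le1)\le\frac{e^{1+R^2}}{\pi J}\int\sum_{j=1}^Je^{-(F(t)-j)^2/2}\,e^{-|t|^2/2}\dd t .
\]
Because $j\le J$ and $J\ge4$, we have $2F^2/J^2\le(F-j)^2/4+4$. Also $\sum_je^{-(F-j)^2/4}\le1+2\sqrt\pi\le5$. The sum in the integrand is therefore at most $5e^4e^{-2F(t)^2/J^2}$. Using \eqref{eq:char} and \eqref{eq:gauss} once more,
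\[
\Prob(|x\cdot v|\le1)\le\frac{10e^{5+R^2}}J\,\E e^{-2|y\cdot v|^2}\le\frac\beta2\,\Prob(|y\cdot v|\le n)+e^{-n}.\qedhere
\]
\end{proof}

The second lemma provides vectors with many large coordinates. Call a member of a list of vectors \emph{$s$-isolated} if its distance from the span of any $s$ or fewer other members exceeds $1$. Let $n\ge2$ and put $K=n^4$.

\begin{lemma}\label{lem:spread}
Let $u_1,\dots,u_n$ have norm at most $n^2$, and let $u_i$ be $s$-isolated. If $|w_i|\ge a>0$ and $\|\sum_lw_lu_l\|\le a/2$, then $|w_l|\ge a/K$ for more than $s$ indices $l$.
\end{lemma}

\begin{proof}
The distance from $u_i$ to the span of the $u_l$ with $l\ne i$ and $|w_l|\ge a/K$ is at most $a^{-1}(a/2+n^3a/K)\le1$. So there are more than $s$ such vectors.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:smin}]
Take $c=c(\xi)$ from Lemma \ref{lem:dist}. Fix $0<\beta<1/8$ so small that $s=\lceil2\beta n\rceil$ satisfies $\binom ns\le e^{cn/4}$ for large $n$, and take $\zeta$ from Lemma \ref{lem:swap}. Put $L=\lceil2\log_2n\rceil$, and assume from now on that $n$ is large.

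Let $x_1,\dots,x_n$ and $y_1,\dots,y_L$ be independent rows, with i.i.d.\ coordinates distributed as $\xi$ and $\zeta$, respectively. Let $A_j$ have rows $y_1,\dots,y_j,x_{j+1},\dots,x_n$, so that $A_0$ is distributed as $A$. We claim that, uniformly in $0\le j<L$ and $0<\delta\le K^{-5}$,
\begin{equation}\label{eq:rec}
\Prob\big(\smin(A_j)\le\delta\big)\le\tfrac12\,\Prob\big(\smin(A_{j+1})\le K^4\delta\big)+O(n^{-2}).
\end{equation}
Applying this $L$ times gives $\Prob(\smin(A)\le K^{-4L-1})\le2^{-L}+O(n^{-2})=O(n^{-2})$. Since $K^{-4L-1}=e^{-O(\ln^2n)}$, the proposition follows.

To prove \eqref{eq:rec}, let $B$ be the matrix obtained by deleting row $j+1$ from $A_j$, or equivalently from $A_{j+1}$. Let $G$ be the event on which
\begin{itemize}
\item $\|A_j\|_F\le n^2$;
\item among the rows of $A_j$, each $x_i$ is $s$-isolated and each $y_i$ is $L$-isolated;
\item every column of $B$ is $s$-isolated.
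\end{itemize}
The first condition fails with probability at most $n^{-2}$, by Markov's inequality. For the others, condition on the spanning vectors and use item 1 of Lemma \ref{lem:dist} with $m=\lceil n/2\rceil$. In the case of columns, first discard their top $j$ coordinates, which can only decrease distances. A union bound gives
\[
\Prob(G^c)\le n^{-2}+2n\binom nse^{-cn/2}+n^{L+1}e^{-c(\zeta)n/2}=O(n^{-2}).
\]

Suppose that $G$ holds and $\smin(A_j)\le\delta$. Take a unit vector $w$ with $\|w^TA_j\|\le\delta$. Some coordinate of $w$ has modulus at least $K^{-1}$, and all rows are $L$-isolated. By Lemma \ref{lem:spread}, more than $L$ coordinates have modulus at least $K^{-2}$. One of them corresponds to a row $x_i$, so the lemma now gives more than $s$ coordinates of modulus at least $K^{-3}$. Hence at least $s-L\ge\beta n$ of the rows $x_i$ lie within $K^3\delta$ of the span of the other rows of $A_j$.

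Let $v$ be a unit vector with $Bv=0$, chosen as a measurable function of $B$. The distance from $x_{j+1}$ to the row span of $B$ is at least $|x_{j+1}\cdot v|$. The rows $x_{j+1},\dots,x_n$ are exchangeable, so Markov's inequality for the number of rows counted above yields
\begin{equation}\label{eq:left}
\Prob\big(\smin(A_j)\le\delta\big)\le\beta^{-1}\,\Prob\big(|x_{j+1}\cdot v|\le K^3\delta\big)+\Prob(G^c).
\end{equation}

On $G$, Lemma \ref{lem:spread} applied to the columns of $B$ shows that $v$ has at least $\beta n$ coordinates of modulus at least $K^{-2}\ge K^3\delta$. This property of $v$ depends only on $B$, which is independent of $x_{j+1}$ and $y_{j+1}$. Conditioning on $B$ and applying Lemma \ref{lem:swap}, we obtain
\begin{equation}\label{eq:right}
\Prob\big(|x_{j+1}\cdot v|\le K^3\delta\big)\le\frac\beta2\,\Prob\big(|y_{j+1}\cdot v|\le K^4\delta\big)+e^{-n}+\Prob(G^c).
\end{equation}
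Finally, $|y_{j+1}\cdot v|=\|A_{j+1}v\|\ge\smin(A_{j+1})$. Thus \eqref{eq:left} and \eqref{eq:right} imply \eqref{eq:rec}.
\end{proof}

\end{document}
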